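\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{ex}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}
\newtheorem{conv}[thrm]{Convention}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{Td}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
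\newcommand{\bR}{\mathbb R}
\newcommand{\Bm}{\mathbf B_-}
\numberwithin{equation}{thrm}

\begin{document}

\title{Bogomolov inequalities and Lefschetz theorems for nef divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a divisor on a projective variety of dimension $n$ whose restriction to an ample divisor is nef and has volume zero. We prove in all characteristics that $D^n\le 0$, with equality exactly when $D$ is nef. The Hodge index theorem and the Bogomolov inequality, with their equality cases, are instances of this. Over $\bC$ we extend the result to ample subvarieties of any codimension and obtain a sharp Lefschetz theorem for nef classes of small numerical dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a divisor on a projective variety $X$ of dimension $n$, and let $Y\subset X$ be an ample divisor. The Lefschetz theorems suggest that the positivity of $D$ should be visible on $Y$. Taken literally this is false: the class $\cO(-1,1)$ on $\bP^1\times\bP^1$ is trivial on the diagonal. It remains false in high dimension, where $X$ and $Y$ have the same Picard group but can have different nef cones \cite{HLW02,Ott15}.

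There are nevertheless three classical situations in which one passes from $Y$ to $X$.

\begin{thrm}\label{thm:known}
Let $Y$ be a smooth ample divisor on a smooth complex projective variety $X$ of dimension $n$.
\begin{enumerate}
\item If $n=2$ and $D\cdot Y=0$, then $D^2\le 0$. Equality holds if and only if $D\equiv 0$.
\item If $n=2$ and $\cE$ is a bundle of rank $r$ whose restriction to $Y$ is semistable, then $\Delta(\cE)=2rc_2(\cE)-(r-1)c_1^2(\cE)\ge 0$. Equality holds if and only if the twisted bundle $\cE\langle-\frac1r\det\cE\rangle$ is nef.
\item Every morphism from $Y$ onto a projective variety of dimension at most $n-3$ extends to $X$.
\end{enumerate}
\end{thrm}

Part (1) is the Hodge index theorem and part (3) is due to Sommese \cite{Som76}. The inequality in (2) is Bogomolov's \cite{Bog78}; see also \cite{Miy87}. Its equality case was obtained by transcendental methods \cite{Sim92,Nak04}, and in positive characteristic by using the Frobenius morphism \cite{Lan11}. Fulger and Langer \cite{FL22} found a proof that works in every characteristic. They show that all the cohomology of $\Sym^m\cE$ grows no faster than its rank, and they deduce nefness from this.

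The three situations have something in common. Each time there is a divisor class whose restriction to a hypersurface is nef but not big. In (2) it is the normalized tautological class of $\bP(\cE)$, and in (3) it is the pullback of an ample class. We show that this feature alone controls nefness. No vector bundle or morphism is needed. The class may be irrational, and it need not have any effective multiple.

\subsection{Main results}

We write $N^1(X)$ for the real N\'eron--Severi space, $D_Y$ for the restriction of a class $D$ to $Y$, and $\nu$ for the numerical dimension of a nef class.

\begin{thrm}\label{thm:A}
Let $X$ be a projective variety of dimension $n\ge2$ over an algebraically closed field, and let $Y$ be an ample effective Cartier divisor. Let $D\in N^1(X)$ be such that $D_Y$ is nef and $D^{n-1}\cdot Y=0$. Then
\[D^n\le 0,\]
and equality holds if and only if $D$ is nef. If $\nu(D_Y)\le n-3$, then $D$ is nef.
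\end{thrm}

\noindent The singularities of $X$ and $Y$ are arbitrary. Theorem \ref{thm:relative} is a version for complete intersections and for families. On a projective bundle it gives an inequality for every Segre class $s_1=c_1$, $s_2=c_1^2-c_2$, $s_3=c_1^3-2c_1c_2+c_3$, and so on.

\begin{cor}\label{cor:segre}
Let $S$ be a projective variety over an algebraically closed field. Let $H_1,\dots,H_c$, $c\ge 1$, be ample effective Cartier divisors whose intersection $T$ has dimension $j=\dim S-c\ge1$. Let $\cE$ be an $\bR$-twisted vector bundle on $S$ such that $\cE_T$ is nef and $s_j(\cE)\cdot H_1\cdots H_c=0$. Then
\[s_{j+1}(\cE)\cdot H_2\cdots H_c\le0,\]
and equality holds if and only if $\cE$ is nef.
\end{cor}

\noindent Theorem \ref{thm:known}(2) is contained in the case $j=1$. See Remark \ref{rmk:bogomolov}.

The proof of Theorem \ref{thm:A} compares the volume of $D$ with $D^n$. The inequality between the two is close to K\"uronya's vanishing theorem \cite{Kur13}. For the equality case we blow up a curve, an idea taken from \cite{dFKL07}. Moriwaki \cite{Mor12} has a similar characterization of nefness on arithmetic surfaces.

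\subsection{On ample subvarieties}

Our main theorem replaces $Y$ by an ample subvariety in the sense of Ottem \cite{Ott12}, for example the zero locus of a regular section of an ample vector bundle. Such a subvariety need not be a complete intersection, so one cannot climb from $Y$ to $X$ through ample divisors. The sign in the inequality now alternates with the codimension.

\begin{thrm}\label{thm:B}
Let $X$ be a smooth complex projective variety of dimension $n$, and let $Y$ be a smooth ample subvariety of codimension $c\ge 1$. Let $D\in N^1(X)$ be such that $D_Y$ is nef and $\nu(D_Y)\le n-2c$. Then
\[(-1)^cD^n\ge0,\]
and the following are equivalent:
\begin{enumerate}
\item $D^n=0$.
\item $D$ is nef.
\item $D$ is nef and $\nu(D)=\nu(D_Y)$.
\end{enumerate}
If $\nu(D_Y)<n-2c$, then these conditions hold.
\end{thrm}

\noindent In particular, if $\dim Y\ge3$, then $X$ and $Y$ have the same nef classes of numerical dimension less than $\dim Y-c$ (Corollary \ref{cor:cones}). This is the bound that Sommese proposed for extending morphisms; see \cite{Som76}, and \cite{dFL} for the case of rationally connected fibrations. Example \ref{ex:sharp} shows that it cannot be relaxed for any $c$. We also prove a Lefschetz theorem for numerically flat bundles (Corollary \ref{cor:flat}) and one for the cohomology of nef line bundles (Corollary \ref{cor:sections}).

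If $D_Y$ came from a morphism, then the Leray spectral sequence would bound the cohomology of its negative multiples. For an arbitrary nef class we use the following extension of the Kodaira--Akizuki--Nakano theorem.

\begin{thrm}\label{thm:C}
Let $M$ be a smooth complex projective variety and let $D\in N^1(M)$ be nef. Let $L$ be a line bundle such that $c_1(L)+tD$ is ample for some $t>0$. Then
\[H^q(M,\Omega_M^p\otimes L)=0\quad\text{for } p+q>\dim M+\nu(D).\]
\end{thrm}

\noindent Its proof rests on the solution of generalized Monge--Amp\`ere equations by Datar and Pingali \cite{DP21}. Given Theorem \ref{thm:C}, we follow the strategy of \cite[Proposition 4.2]{FL22} and bound the growth of all cohomology groups. We then lift almost all sections from a subvariety of dimension $\nu(D_Y)$. This makes the non-nef locus of $D$ small, and Theorem \ref{thm:relative} shows that it is empty. The non-nef locus is used to prove flatness of bundles in \cite{Dru18,HP19,Lan26}.

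We do not recover the local freeness statement for reflexive sheaves in \cite{FL22}, and we do not address the two conjectures discussed there. Bruzzo's conjecture was disproved by Huang \cite{Hua26}. As far as we know, Bloch's conjecture on Chern classes of flat bundles remains open in characteristic zero.

\section{Preliminaries}

Varieties and subvarieties are integral. Projective bundles parametrize quotients, and $\xi$ denotes the class of $\cO(1)$ on $\pi:\bP(\cE)\to S$. An $\bR$-twisted bundle $\cE\langle\delta\rangle$, where $\delta\in N^1(S)$, is \emph{nef} if $\xi+\pi^*\delta$ is nef. Its Segre classes are $s_j=\pi_*(\xi+\pi^*\delta)^{\rk\cE-1+j}$. A bundle is \emph{numerically flat} if it is nef and $c_1\equiv0$. Its dual is then numerically flat too.

\subsection{Numerical dimension}

Let $D$ be a class on a projective scheme. We write $D^j\equiv0$ if $D^j\cdot V=0$ for all subvarieties $V$ of dimension $j$. If $D$ is nef, then $\nu(D)$ is the largest $j$ with $D^j\not\equiv0$. It is unchanged by surjective pullback. On a variety of dimension $n$ it is the largest $j$ such that $D^j\cdot A^{n-j}>0$, where $A$ is any ample class. This is because every subvariety is a component of a complete intersection of ample divisors.

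\subsection{Volume}

Let $X$ be a projective variety of dimension $n$ over an algebraically closed field. The volume is a continuous function on $N^1(X)$, homogeneous of degree $n$ and invariant under birational pullback. It does not decrease when an effective class is added, and $\vol(D)=D^n$ if $D$ is nef. The function $\vol^{1/n}$ is concave on the big cone. These facts hold in any characteristic; see \cite[Section 2.2.C]{Laz04} and \cite[Corollary 4.12]{LM09}.

We also use Fujita's vanishing theorem \cite{Fuj83}. If $H$ is ample and $\cF$ is coherent on a projective scheme, then there is $a_0$ such that $H^j(\cF(aH)\otimes P)=0$ for all $j>0$, all $a\ge a_0$, and all nef line bundles $P$.

\begin{conv}
In the remainder of this section $X$ is a smooth complex projective variety of dimension $n$, and $H$ is a very ample divisor on it.
\end{conv}

\subsection{The non-nef locus}\label{ss:nonnef}

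For a big class $D$ and a point $x$, let $\ord_x\|D\|$ be the infimum of $\mult_xG$ over all effective $\bR$-divisors $G\equiv D$. The \emph{non-nef locus} $\Bm(D)$ of a pseudoeffective class $D$ is the set of points $x$ such that $\ord_x\|D+tH\|>0$ for some $t>0$. It coincides with the restricted base locus. In particular it is a countable union of subvarieties, and it contains every curve on which $D$ is negative. See \cite[Sections 1 and 2]{ELMNP06} or \cite[Chapters III and V]{Nak04}.

\subsection{Ample subvarieties}\label{ss:ample}

\begin{defn}[\cite{Ott12}]
Let $Y\subset X$ be a subvariety of codimension $c$. Let $X'$ be the blow-up of $X$ along $Y$, with exceptional divisor $E$. Then $Y$ is \emph{ample} if for every coherent sheaf $\cF$ on $X'$ we have $H^i(X',\cF(kE))=0$ for all $i\ge c$ and $k\gg0$.
\end{defn}

\noindent In this case a subvariety $V\subset X'$ disjoint from $E$ has dimension at most $c-1$. Indeed $\cO_V(E)$ is trivial, while the dualizing sheaf of $V$ has nonzero cohomology in degree $\dim V$.

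Ottem shows that the zero scheme of a section of an ample bundle of rank $c$ is ample if it has codimension $c$. He also shows that if $Y$ is smooth and ample, then $H^i(X,\mathbb Q)\to H^i(Y,\mathbb Q)$ is bijective for $i<\dim Y$. See \cite[Sections 4 and 5]{Ott12}.

\subsection{Cohomology of nef classes}

A sequence of line bundles $L_m$, $m\ge1$, \emph{approximates} $D\in N^1(X)$ if the classes $c_1(L_m)-mD$ are bounded. Rounding coordinates shows that such sequences exist.

\begin{lem}\label{lem:nefgrowth}
Suppose that $L_m$ approximates a nef class $D$, and let $\cF$ be a vector bundle. Then
\begin{enumerate}
\item $h^j(X,L_m\otimes\cF)=O(m^{\nu(D)})$ for all $j$.
\item $h^j(X,L_m\otimes\cF)=O(m^{n-1})$ for $j\ge1$, and $h^0(X,L_m\otimes \cF)=\rk\cF\cdot\frac{D^n}{n!}m^n+O(m^{n-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
A fixed twist makes all the $L_m$ nef. By Fujita vanishing there is $a>0$ such that no $L_m\otimes\cF(aH)$ has higher cohomology. By Riemann--Roch, $h^0(L_m\otimes\cF(aH))=O(m^{\nu(D)})$. Consider an exact sequence of vector bundles
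\[0\to\cF\to\cF(aH)^{\oplus b}\to\cF'\to0.\]
It proves (1) for $j=0$, and it gives $h^j(L_m\otimes\cF)\le h^{j-1}(L_m\otimes\cF')$ for $j\ge 1$. Now (1) follows by induction on $j$.

For (2), take a smooth $X_1\in|aH|$. For $j\ge1$ we have $h^j(X,L_m\otimes\cF)\le h^{j-1}(X_1,L_m\otimes\cF(aH))$. This is $O(m^{n-1})$ by (1). The formula for $h^0$ then follows from Riemann--Roch.
\end{proof}

\section{A Bogomolov inequality for divisors}

In this section the ground field is algebraically closed of any characteristic.

\subsection{Volume vs.\ self-intersection}

Let $X$ be a projective variety of dimension $n\ge1$. For $D\in N^1(X)$ put
\[\delta(D)=\vol(D)-D^n.\]

\begin{lem}\label{lem:monotone}
Let $Y$ be a nef effective Cartier divisor on $X$, and assume that $D_Y$ is nef. Then $\delta(D+sY)\le\delta(D)$ for all $s\ge0$.
\end{lem}

\begin{proof}
By continuity we may add a small ample class to $D$, and assume that $D$ and $s$ are rational and $D_Y$ is ample. Let $m$ be large and divisible. By Fujita vanishing on the scheme $Y$, the sheaves $\cO_Y(mD+jY)$ with $j\ge0$ have no higher cohomology. The restriction sequences give
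\begin{align*}
h^0(X,mD+msY)-h^0(X,mD)&\le\sum_{j=1}^{ms}\chi(Y,mD+jY)\\
&=\chi(X,mD+msY)-\chi(X,mD).
\end{align*}
Divide by $m^n/n!$ and let $m$ grow.
\end{proof}

\begin{prop}\label{prop:volume}
Let $Y$ be a nef effective Cartier divisor on $X$. Assume that $D_Y$ is nef and that $A=D+s_0Y$ is ample for some $s_0>0$.
\begin{enumerate}
\item We have $D^n\le\vol(D)$, with equality if and only if $D$ is nef.
\item If $n\ge2$, $Y\ne0$ and $D^{n-1}\cdot Y=0$, then $\vol(D)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1). Lemma \ref{lem:monotone} gives $\delta(D)\ge\delta(A)=0$. If $D$ is nef, then $\delta(D)=0$. Conversely, assume that $\delta(D)=0$. The case $n=1$ is clear, so let $n\ge2$. For $t\ge 0$ the class $D+tA$ is a positive multiple of $D+sY$ for some $s\ge0$. The lemma therefore gives
\begin{equation}\label{eq:defect}
\vol(D+tA)\le(D+tA)^n\quad\text{for all }t\ge0.
\end{equation}

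Let $C\subset X$ be a curve. Let $\mu:\widetilde X\to X$ be the blow-up of its ideal sheaf, with exceptional Cartier divisor $E$. Choose $\rho>0$ such that $\rho\mu^*A-E$ is ample, and for $t>0$ put
\[D_t=\mu^*D+t(\rho\mu^*A-E).\]
This class is nef on $\mu^*Y$, and $D_t+s_0\mu^*Y$ is ample. So the inequality that we have already proved applies to $D_t$. Together with \eqref{eq:defect} it yields
\[D_t^n\le\vol(D_t)\le\vol(D+t\rho A)\le(D+t\rho A)^n.\]
For $1\le j\le n-2$ we have $\mu_*(-E)^j=0$, since this is a cycle class of dimension at least $2$ supported on $C$. Moreover $\mu_*(-E)^{n-1}=-e_C[C]$, where $e_C>0$ is the multiplicity of $X$ along $C$ \cite[Section 4.3]{Ful98}. Hence
\[0\ge D_t^n-(D+t\rho A)^n=-n\,e_C\,(D\cdot C)\,t^{n-1}+O(t^n).\]
Letting $t\to0$ we find $D\cdot C\ge0$.

(2). Suppose that $D$ is big. Then $f(s)=\vol(D+sY)^{1/n}$ is positive and concave on $[0,\infty)$. By Lemma \ref{lem:monotone} and the assumption $D^{n-1}\cdot Y=0$,
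\[f(s)^n-f(0)^n\le(D+sY)^n-D^n=O(s^2)\quad\text{as }s\to0.\]
Thus the right derivative of $f$ at $0$ is not positive, and concavity gives $f(s)\le f(0)$ for all $s$. On the other hand $f(s_0+s)^n=(A+sY)^n\ge ns\,A^{n-1}\cdot Y$ is unbounded. This is a contradiction.
\end{proof}

\subsection{Complete intersections}

Let $\varphi:X\to S$ be a morphism of projective varieties. We use the same letter for a divisor class on $S$ and for its pullback. A class $D\in N^1(X)$ is \emph{$\varphi$-ample} if $D+sH$ is ample for $H$ ample on $S$ and $s\gg0$. If $\varphi$ is the identity, then every class is $\varphi$-ample. So the next result contains Theorem \ref{thm:A}.

\begin{thrm}\label{thm:relative}
Let $\varphi:X\to S$ be a surjective morphism of projective varieties whose fibers all have the same dimension. Let $H_1,\dots,H_c$, $c\ge1$, be ample effective Cartier divisors on $S$ whose intersection $T$ has dimension $\dim S-c\ge1$. Put $Y=\varphi^{-1}(T)$ and $d=\dim Y$. Let $D$ be a $\varphi$-ample class such that $D_Y$ is nef and $D^d\cdot H_1\cdots H_c=0$.
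\begin{enumerate}
\item We have $D^{d+1}\cdot H_2\cdots H_c\le0$, with equality if and only if $D$ is nef.
\item If $\nu(D_Y)\le d-2$, then $D$ is nef.
\item If $D$ is nef, then $\nu(D)=\nu(D_Y)$.
\end{enumerate}
\end{thrm}

\begin{proof}
Let $e$ be the dimension of the fibers, so that $d\ge e+1$. Put $X_j=\varphi^{-1}(H_{j+1}\cap\dots\cap H_c)$. Thus $X_0=Y$ and $X_c=X$. Since the $H_i$ are ample and $T$ has the expected dimension, every component of $X_j$ has dimension $d+j$. The class $H_{j+1}\cdots H_c$ on $X$ is a combination of all these components with positive coefficients. In particular our hypothesis says that $\nu(D_Y)\le d-1$. We use Proposition \ref{prop:volume} in the following form.

\smallskip
\noindent$(*)$ \emph{Let $V\subseteq X$ be a subvariety of dimension $w\ge\max(2,e+1)$, and let $1\le i\le c$. If the restriction of $D$ to $V\cap\varphi^{-1}(H_i)$ is nef of numerical dimension at most $w-2$, then $D^w\cdot V\le0$, with equality if and only if $D_V$ is nef.}
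\smallskip

If $V\subseteq\varphi^{-1}(H_i)$, then $D_V$ is nef and $D^w\cdot V=0$. Otherwise $H_i$ pulls back to a nef effective Cartier divisor on $V$. It is nonzero because $\dim\varphi(V)\ge1$, so both parts of the proposition apply. This proves $(*)$.

Apply $(*)$ with $i=1$ to the components of $X_1$. We get the inequality in (1), with equality if and only if $D$ is nef on $X_1$. The rest follows by induction on $j$ from two claims, in which $0\le j<c$. In their proofs $V$ is a component of $X_{j+1}$ and $w=\dim V=d+j+1$.

\smallskip
\emph{Claim 1. If $D$ is nef on $X_{j+1}$ and $\nu(D_{X_j})\le d+j-1$, then $\nu(D_{X_{j+1}})=\nu(D_{X_j})$.}

Put $l=\nu(D_{X_j})+1$ and choose $s$ such that $A=D+sH_{j+1}$ is ample. Expand $D^l\cdot A^{w-l}\cdot V$. The terms involving $H_{j+1}$ vanish, because $D^l\equiv0$ on $X_j$. The remaining term $D^w\cdot V$ vanishes by $(*)$. Thus $\nu(D_V)<l$.

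\smallskip
\emph{Claim 2. If $D$ is nef on $X_j$ and $\nu(D_{X_j})\le d+j-2$, then $D$ is nef on $X_{j+1}$.}

Let $C\subset V$ be a curve. Since $\dim\varphi(V)\ge2$, for large $m$ some $H'\in|mH_{j+1}|$ contains $\varphi(C)$ but not $\varphi(V)$. Write $H'\cdot V=\sum a_iV_i$ with $a_i>0$. Each $V_i$ has dimension $d+j\ge\max(2,e+1)$, and $V_i\cap\varphi^{-1}(H_{j+1})\subseteq X_j$. By $(*)$ we have $D^{d+j}\cdot V_i\le0$. However
\[\sum a_i\,D^{d+j}\cdot V_i=m\,D^{d+j}\cdot H_{j+1}\cdot V=0.\]
So every term is zero, and $(*)$ shows that $D$ is nef on every $V_i$. One of them contains $C$.
\end{proof}

\subsection{Vector bundles}

\begin{proof}[Proof of Corollary \ref{cor:segre}]
Apply Theorem \ref{thm:relative}(1) to $\bP(\cE)\to S$ and to the twisted tautological class. Here $d=j+\rk\cE-1$.
\end{proof}

\begin{rmk}\label{rmk:bogomolov}
Let $T$ be a curve, and let $\cE$ be a bundle of rank $r$ that is strongly semistable on the normalization of each component of $T$. Then $\cE\langle-\frac1r\det\cE\rangle$ is nef on $T$ by \cite{Miy87}. It has $s_1=0$ and $s_2=-\Delta(\cE)/2r$. So $\Delta(\cE)\cdot H_2\cdots H_c\ge0$, with equality exactly when $\cE\langle-\frac1r\det\cE\rangle$ is nef. Combined with the restriction theorem \cite[Lemma 4.1]{FL22}, this gives the nefness of normalized strongly semistable bundles with $\Delta\equiv0$ on smooth varieties.
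\end{rmk}

\section{A vanishing theorem for nef classes}

From now on we work over $\bC$. Let $M$ be a smooth projective variety of dimension $N$. We need the following case of the theorem of Datar and Pingali \cite[Theorem 1.1]{DP21}. For $j=N$ it is Yau's theorem \cite{Yau78}.

\begin{thrm}\label{thm:DP}
Let $A$ and $B$ be K\"ahler classes on $M$, let $1\le j\le N$, and let $\Lambda>0$. Assume that
\[\binom Np A^{N-p}\cdot V>\Lambda\binom{N-j}{p}B^j\cdot A^{N-j-p}\cdot V\]
for all $0\le p\le N-j$ and all subvarieties $V\subseteq M$ of codimension $p$. Then for every K\"ahler form $\beta\in B$ there is a K\"ahler form $\alpha\in A$ such that
\[\alpha^N=\Lambda\,\beta^j\wedge\alpha^{N-j}+\Lambda_0\,\beta^N,\]
where $\Lambda_0>0$ is the constant determined by integrating both sides.
\end{thrm}

It implies that a nef class of numerical dimension $\nu$ is close to K\"ahler forms that almost have rank $\nu$ at every point.

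\begin{lem}\label{lem:rank}
Let $D\in N^1(M)$ be nef with $\nu=\nu(D)<N$. Let $A\in N^1(M)$ be ample and let $0<\eta<1$. Then there are $0<\varepsilon<\eta$ and K\"ahler forms $\alpha\in A$ and $\beta\in D+\varepsilon A$ such that the eigenvalues $\lambda_1\ge\dots\ge\lambda_N>0$ of $\beta$ with respect to $\alpha$ satisfy $\lambda_{\nu+1}\le\eta$ everywhere.
\end{lem}

\begin{proof}
Put $j=\nu+1$ and $\Lambda=\binom Nj\eta^{-j}$. Choose $\kappa>0$ such that $\kappa A-D$ is nef. Let $V$ be a subvariety of dimension $w\ge j$. Then $D^i\cdot A^{w-i}\cdot V\le\kappa^iA^w\cdot V$ for $i<j$, and $D^j\cdot A^{w-j}\cdot V=0$. Hence for $0<\varepsilon<1$ the class $B=D+\varepsilon A$ satisfies
\[B^j\cdot A^{w-j}\cdot V\le\varepsilon(1+\kappa)^jA^w\cdot V.\]
So Theorem \ref{thm:DP} applies as soon as $\Lambda\varepsilon(1+\kappa)^j<1$. Dividing the resulting equation by $\alpha^N$ gives
\[1\ge\Lambda\binom Nj^{-1}\sum_{i_1<\dots<i_j}\lambda_{i_1}\cdots\lambda_{i_j}\ge\eta^{-j}\lambda_j^j.\qedhere\]
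\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $\nu=\nu(D)<N$. After rescaling $D$ we can write $c_1(L)=A-D$ with $A$ ample. Take $\varepsilon,\alpha,\beta$ as in Lemma \ref{lem:rank}, for some $\eta$ with $2N\sqrt\eta<1$. The form $\Theta=(1+\varepsilon)\alpha-\beta$ represents $c_1(L)$, so it is the curvature form of a Hermitian metric on $L$.

As in Girbau's vanishing theorem (see \cite[Chapter VII, \S4]{Dem}), we change the K\"ahler metric to make the negative eigenvalues small. With respect to $\alpha+\eta^{-1/2}\beta$, the eigenvalues of $\Theta$ are
\[\gamma_i=\frac{1+\varepsilon-\lambda_i}{1+\eta^{-1/2}\lambda_i}.\]
They satisfy $-\sqrt\eta\le\gamma_1\le\dots\le\gamma_N\le1+\sqrt\eta$. For $i>\nu$ we also have $\gamma_i\ge(1-\eta)/(1+\sqrt\eta)=1-\sqrt\eta$. If $p,q\le N$ and $p+q>N+\nu$, then at every point
\[\gamma_1+\dots+\gamma_q-\gamma_{p+1}-\dots-\gamma_N\ge(q-\nu)-(N-p)-2N\sqrt\eta>0.\]
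By the Bochner--Kodaira--Nakano inequality \cite[Chapter VII, \S\S2--3]{Dem}, every harmonic $(p,q)$-form with values in $L$ is zero.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

Let $X$ be a smooth projective variety of dimension $n$, and let $Y$ be a smooth ample subvariety of codimension $c$. Let $X'$ be the blow-up along $Y$ and let $E$ be its exceptional divisor. Both are smooth varieties. Fix a very ample divisor $H$ on $X'$.

\subsection{Growth of cohomology}

The first lemma is a uniform version of the subadditivity of partial ampleness. The use of the diagonal comes from Totaro \cite{Tot13}.

\begin{lem}\label{lem:uniform}
Let $\cV_m$ be a sequence of vector bundles on $E$ and let $b\ge0$. Assume that there is $a_0$ such that $H^j(E,\cV_m(aH))=0$ for all $j>b$, $a\ge a_0$ and $m$. Then for every vector bundle $\cF$ on $E$ there is $k_0$ such that
\[H^j(E,\cV_m\otimes\cF(kE))=0\quad\text{for all } j\ge b+c,\ k\ge k_0\text{ and }m.\]
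\end{lem}

\begin{proof}
Choose a resolution $\dots\to P_1\to P_0\to\cO_\Delta\to0$ of the diagonal in $E\times E$, where $P_l$ is a finite sum of copies of $\cO(-b_lH)\boxtimes\cO(-b_lH)$ for some integer $b_l$. Choose $a$ with $a-b_l\ge a_0$ for all $l\le2\dim E$. Tensor the resolution with $\cV_m(aH)\boxtimes\cF(kE-aH)$. It is enough to show that
\[H^{j+l}\bigl(E\times E,\ \cV_m((a-b_l)H)\boxtimes\cF(kE-(a+b_l)H)\bigr)=0\quad\text{for }0\le l\le2\dim E.\]
The first factor has no cohomology above degree $b$. Since $Y$ is ample, the second has none above degree $c-1$ once $k\ge k_0$, where $k_0$ does not depend on $m$. Conclude by the K\"unneth formula.
\end{proof}

\begin{prop}\label{prop:growth}
Let $\cV_m$ be a sequence of vector bundles on $X'$ and let $b,g\ge0$. Assume that for some $a_0$:
\begin{enumerate}
\item[(a)] $H^j(E,\cV_m(aH))=0$ for all $j>0$, $a\ge a_0$ and $m$.
\item[(b)] $H^j(E,\cV_m^\vee(aH))=0$ for all $j>b$, $a\ge a_0$ and $m$.
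\item[(c)] $h^j(E,\cV_m\otimes\cG)=O(m^g)$ for all $j$ and all vector bundles $\cG$ on $E$.
\end{enumerate}
Let $\cF$ be a vector bundle on $X'$. Then $h^i(X',\cV_m\otimes\cF)=O(m^g)$ for $i>c$ and for $i<n-c-b$.
\end{prop}

\begin{proof}
For a bundle $\cG$ on $X'$ and $i\ge c$ we have $H^i(X',\cG(kE))=0$ when $k\gg0$. The restriction sequences for $E$ then give
\begin{equation}\label{eq:descent}
h^i(X',\cG)\le\sum_{k\ge1}h^{i-1}(E,\cG(kE)).
\end{equation}
Let $i>c$ and $\cG=\cV_m\otimes\cF$. By (a) and Lemma \ref{lem:uniform}, the terms with $k\ge k_0$ vanish for some $k_0$ independent of $m$. By (c) the other terms are $O(m^g)$.

Let $i<n-c-b$. By Serre duality $h^i(\cV_m\otimes\cF)=h^{n-i}(\cG)$, where $\cG=\cV_m^\vee\otimes\cF^\vee\otimes\omega_{X'}$. Apply \eqref{eq:descent} in degree $n-i$. Since $n-i-1\ge b+c$, condition (b) and Lemma \ref{lem:uniform} again bound the range of $k$ independently of $m$. Each remaining term is $O(m^g)$ by (c) and Serre duality on $E$.
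\end{proof}

\begin{conv}
In the rest of this section $D$ is as in Theorem \ref{thm:B}, and we also write $D$ for its pullback to $X'$. Put $\nu=\nu(D_Y)=\nu(D_E)$, so that $\nu\le n-2c$. Let $L_m$ be line bundles on $X'$ that approximate $D$.
\end{conv}

\begin{cor}\label{cor:sign}
Let $\cF$ be a vector bundle on $X'$. Then $h^i(X',L_m\otimes\cF)=O(m^\nu)$ for all $i\ne c$, and $(-1)^cD^n\ge0$. If $D$ is nef or $\nu<n-2c$, then $D^n=0$.
\end{cor}

\begin{proof}
We apply Proposition \ref{prop:growth} with $\cV_m=L_m$ and $b=g=\nu$. There is $a_0$ such that for all $a\ge a_0$ and all $m$ the classes
\[c_1(L_m)+aH-K_E\qquad\text{and}\qquad\bigl(-c_1(L_m)+aH-K_E\bigr)+mD\]
are ample on $E$. So (a) follows from Kodaira vanishing, and (b) follows from Theorem \ref{thm:C} with $p=\dim E$. Condition (c) is Lemma \ref{lem:nefgrowth}(1). Since $n-c-\nu\ge c$, the proposition covers every $i\neq c$. Therefore
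\begin{equation}\label{eq:chi}
(-1)^c\chi(X',L_m\otimes\cF)=h^c(X',L_m\otimes\cF)+O(m^\nu).
\end{equation}
Take $\cF=\cO_{X'}$ and divide by $m^n/n!$. In the limit we get $(-1)^cD^n\ge0$, with equality when $h^c(X',L_m)=o(m^n)$. If $D$ is nef, this bound holds by Lemma \ref{lem:nefgrowth}(2). If $\nu<n-2c$, it holds because the proposition also covers $i=c$.
\end{proof}

\begin{prop}\label{prop:all}
Assume that $D^n=0$. Then $D^{\nu+1}\equiv0$ on $X'$, and $h^i(X',L_m\otimes\cF)=O(m^\nu)$ for all $i$ and all coherent sheaves $\cF$.
\end{prop}

\begin{proof}
Let $l<n$ be the largest integer with $D^l\not\equiv0$, and suppose that $l>\nu$. Along a subsequence, $c_1(L_m)-mD$ converges to some class $\theta$. Consider the additive function on coherent sheaves
\[\psi(\cF)=(-1)^c\int_{X'}D^l\cdot e^\theta\cdot\ch(\cF)\cdot\td(X').\]
By Riemann--Roch, it is the limit of $(-1)^c\,l!\,m^{-l}\chi(L_m\otimes\cF)$ along this subsequence. By \eqref{eq:chi} it is nonnegative on vector bundles.

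Let $\cF$ be a globally generated bundle of rank $r$, and let $t>n$. The bundle $\cF^{\oplus t}$ is generated by $tr+n$ general sections, and $tr-n$ general sections span a trivial subbundle. Hence
\[(tr-n)\,\psi(\cO_{X'})\le t\,\psi(\cF)\le(tr+n)\,\psi(\cO_{X'}).\]
Letting $t$ grow gives $\psi(\cF)=\rk\cF\cdot\psi(\cO_{X'})$. This formula extends to all vector bundles, because $\psi(\cF(aH))$ is a polynomial in $a$. It then extends to all coherent sheaves by taking finite locally free resolutions. For any subvariety $V$ of dimension $l$ we get $(-1)^cD^l\cdot V=\psi(\cO_V)=0$. This contradicts the choice of $l$.

Thus $D^{\nu+1}\equiv0$, and so $\chi(L_m\otimes\cF)=O(m^\nu)$. For vector bundles, \eqref{eq:chi} now supplies the missing bound in degree $c$. The case of coherent sheaves follows by taking resolutions.
\end{proof}

\subsection{Lifting sections}

A bound on $h^1$ does not allow us to lift every section from a hyperplane section. The next lemma lifts most of them, at the cost of a twist.

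\begin{lem}\label{lem:pencil}
Let $W'\subset\bP^N$ be a smooth variety of dimension at least $2$, with hyperplane class $H$, and let $L$ be a line bundle on it. Let $W$ be a smooth hyperplane section for which $h^0(W,L)$ is minimal among all hyperplane sections. Let $Z\subseteq W$ be a subvariety. Then for all $k\ge1$
\[\rk\Bigl(H^0(W',L(kH))\to H^0(Z,L(kH))\Bigr)\ \ge\ \rk\Bigl(H^0(W,L)\to H^0(Z,L)\Bigr)-\frac{h^1(W',L(-H))}k.\]
\end{lem}

\begin{proof}
Let $h$ be a general linear form. It is not identically zero on $Z$, and $W\cap\{h=0\}$ is smooth of codimension $2$ in $W'$. Let $\sigma:\widehat W\to W'$ be the blow-up of this locus, with exceptional divisor $\Sigma$. The pencil spanned by $W$ and $\{h=0\}$ defines a flat morphism $\pi:\widehat W\to\bP^1$ with $\pi^{-1}(0)=W$ and $\pi^*\cO(1)=\cO(\sigma^*H-\Sigma)$.

Write $\pi_*\sigma^*L=\bigoplus\cO(a_i)$. By the minimality of $h^0(W,L)$ and Grauert's theorem, the fiber of this bundle at $0$ is $H^0(W,L)$. Since $R\sigma_*\cO(\Sigma)=\cO_{W'}$, the Leray spectral sequence gives
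\[\sum_{a_i<0}|a_i|=h^1\bigl(\bP^1,(\pi_*\sigma^*L)(-1)\bigr)\le h^1\bigl(\widehat W,\sigma^*L\otimes\pi^*\cO(-1)\bigr)=h^1(W',L(-H)).\]
So the summands with $a_i\ge-k$ span a subspace $U\subseteq H^0(W,L)$ of codimension at most $h^1(W',L(-H))/k$. Every $u\in U$ is the value at $0$ of an element of
\[H^0\bigl(\bP^1,(\pi_*\sigma^*L)(k)\bigr)=H^0\bigl(\widehat W,\sigma^*(L(kH))(-k\Sigma)\bigr)\subseteq H^0(W',L(kH)).\]
As a section on $W'$, this element restricts to $h^ku$ on $W$. Multiplication by $h^k$ is injective on $Z$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:lift}
Assume that $D^n=0$ and $\nu\ge1$. Let $Z$ be the intersection of $E$ with $n-\nu-1$ very general members of $|H|$, and put $v=(D^\nu\cdot Z)/\nu!>0$. Then for every $\varepsilon>0$ there is a divisor $A$ on $X'$ such that
\[\rk\Bigl(H^0(X',L_m(A))\to H^0(Z,L_m(A))\Bigr)\ge(v-\varepsilon)m^\nu\]
for infinitely many $m$.
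\end{prop}

\begin{proof}
The successive intersections form a flag $X'=W_n\supset\dots\supset W_{\nu+1}$ of smooth varieties, and $Z=E\cap W_{\nu+1}$ is a smooth variety of dimension $\nu$. Consider the countable group generated by $\cO(H)$, $\cO(E)$ and the $L_m$. Since the flag is very general, for every $L$ in this group $h^0(W_j,L)$ is minimal among the hyperplane sections of $W_{j+1}$. We prove the statement with $W_j$ in place of $X'$ by induction on $j$. The divisor $A$ will be an integral combination of $H$ and $E$.

Let $W=W_{\nu+1}$. Denote by $u_{k,m}$ the dimension of the cokernel of $H^0(W,L_m(kE))\to H^0(Z,L_m(kE))$. The restriction sequence for $Z\subset W$ gives
\[u_{k,m}\le h^1\bigl(W,L_m((k-1)E)\bigr)-h^1\bigl(W,L_m(kE)\bigr)+h^1\bigl(Z,L_m(kE)\bigr).\]
By Proposition \ref{prop:all} there is $B$ such that $h^1(W,L_m)\le Bm^\nu$ for all $m$. Since $D_Z$ is nef, Lemma \ref{lem:nefgrowth}(2) shows that for fixed $k$
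\[h^0(Z,L_m(kE))=vm^\nu+O(m^{\nu-1})\qquad\text{and}\qquad h^1(Z,L_m(kE))=O(m^{\nu-1}).\]
Fix an integer $K>2B/\varepsilon$. Summing over $k$ we get $\sum_{k=1}^Ku_{k,m}\le Bm^\nu+O(m^{\nu-1})$. Hence there is $k\le K$ such that $u_{k,m}\le\varepsilon m^\nu/2$ for infinitely many $m$. So $A=kE$ works on $W$.

Suppose now that $A$ works on $W_j$ for $\varepsilon/2$. By Proposition \ref{prop:all} there is $B'$ such that $h^1(W_{j+1},L_m(A-H))\le B'm^\nu$ for all $m$. By Lemma \ref{lem:pencil}, the divisor $A+kH$ works on $W_{j+1}$ for $\varepsilon$ as soon as $k>2B'/\varepsilon$.
\end{proof}

\subsection{Nefness}

\begin{prop}\label{prop:disjoint}
In the situation of Proposition \ref{prop:lift}, the class $D$ is pseudoeffective on $X'$ and $\Bm(D)\cap Z=\emptyset$.
\end{prop}

\begin{proof}
For a suitable $A$, infinitely many $L_m(A)$ have nonzero sections. So $D$ is pseudoeffective. Suppose that $x\in Z$ and $\lambda=\ord_x\|D+tH\|>0$ for some $t>0$. Choose $0<\tau<1$ with $\tau\,(D\cdot H^{\nu-1}\cdot Z)<\lambda$. Then choose $0<\varepsilon<v\tau^\nu$, and let $A$ be given by Proposition \ref{prop:lift}. Let $I_m\subseteq H^0(Z,L_m(A))$ be the image of the restriction map.

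For $m\gg0$ the class $D+tH-c_1(L_m(A))/m$ is ample. Hence every divisor in $|L_m(A)|$ has multiplicity at least $\lambda m$ at $x$. In particular every element of $I_m$ vanishes to order at least $\lambda m$ at $x$.

On the other hand, many sections on $Z$ vanish to smaller order. Since $D_Z$ is nef, Fujita vanishing and Castelnuovo--Mumford regularity give $a$ such that all $L_m(aH)$ are globally generated on $Z$. Put $m'=\lfloor(1-\tau)m\rfloor$ and pick $s_m\in H^0(Z,L_{m'}(aH))$ with $s_m(x)\ne0$. The line bundles $N_m=L_m\otimes L_{m'}^{-1}(A-aH)$ approximate $\tau D$. By Lemma \ref{lem:nefgrowth}(2),
\[h^0(Z,N_m)=v\tau^\nu m^\nu+O(m^{\nu-1}).\]
A nonzero section of $N_m$ on $Z$ vanishes at $x$ to order at most $N_m\cdot H^{\nu-1}\cdot Z$, which is less than $\lambda m$ for $m\gg0$. So the subspace $s_m\cdot H^0(Z,N_m)$ of $H^0(Z,L_m(A))$ meets $I_m$ only in $0$. Comparing dimensions for infinitely many $m$ gives $(v-\varepsilon)+v\tau^\nu\le v$. This contradicts the choice of $\varepsilon$.
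\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Corollary \ref{cor:sign} gives the inequality and $(2)\Rightarrow(1)$. It also shows that (1) holds if $\nu<n-2c$. The implication $(3)\Rightarrow(2)$ is trivial, so it remains to prove $(1)\Rightarrow(3)$. Assume that $D^n=0$. By Proposition \ref{prop:all} we have $D^{\nu+1}\equiv0$, and it is enough to show that $D$ is nef on $X'$. This is clear if $\nu=0$. Let $\nu\ge1$ and take $Z$ as above.

Let $V$ be a subvariety contained in $\Bm(D)$. We claim that $\dim V\le n-\nu-1$. If $V$ is disjoint from $E$, then $\dim V\le c-1\le n-\nu-1$ by Section \ref{ss:ample}. Otherwise $\dim(V\cap E)\ge\dim V-1$. By Proposition \ref{prop:disjoint}, the set $V\cap E$ misses an intersection of $n-\nu-1$ hyperplanes. So $\dim(V\cap E)\le n-\nu-2$, and the claim follows.

Let $W$ be a new intersection of $n-\nu-1\ge 1$ members of $|H|$, very general with respect to $\Bm(D)$. By the claim, $W\cap\Bm(D)$ is countable. It contains no curve, so $D_W$ is nef. As $D^{\nu+1}\equiv0$, we are in the equality case of Theorem \ref{thm:relative}(1), with $\varphi$ the identity of $X'$ and $d=\nu+1$. Therefore $D$ is nef.
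\end{proof}

\section{Lefschetz theorems}

We keep the notation $X$, $Y$, $X'$, $E$, $H$, $n$ and $c$ of the previous section.

\subsection{Nef cones and numerically flat bundles}

\begin{cor}\label{cor:cones}
Assume that $\dim Y\ge3$ and let $\nu<\dim Y-c$. Then restriction is a bijection from the nef classes of numerical dimension $\nu$ on $X$ to those on $Y$.
\end{cor}

\begin{proof}
By Section \ref{ss:ample} and the Lefschetz theorem on $(1,1)$-classes, $N^1(X)\to N^1(Y)$ is an isomorphism. Restriction preserves nefness and does not increase the numerical dimension. Now apply Theorem \ref{thm:B}.
\end{proof}

\begin{cor}\label{cor:flat}
Assume that $\dim Y>c$. A vector bundle $\cE$ on $X$ is numerically flat if and only if $\cE_Y$ is.
\end{cor}

\begin{proof}
Let $\cE_Y$ be numerically flat of rank $r$. We apply Proposition \ref{prop:growth} to the pullbacks $\cV_m$ of $\Sym^m\cE$, with $b=0$ and $g=r-1$. Conditions (a) and (b) follow from Kodaira vanishing on $\bP(\cE_E)$ and on $\bP(\cE_E^\vee)$. The Chern classes of $\cE_E$ are numerically trivial \cite[Proposition 3.3]{FL22}, so $\xi^r\equiv0$ on $\bP(\cE_E)$. Thus (c) follows from Lemma \ref{lem:nefgrowth}(1). Since $n-c>c$, we get $h^i(X',\cV_m\otimes\cF)=O(m^{r-1})$ for all $i$ and all vector bundles $\cF$, hence for all coherent sheaves $\cF$.

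Let $f:C\to X'$ be the normalization of a curve and take $\cF=f_*\cO_C$. We find that $\vol(\xi)=0=\xi^r$ on the $r$-dimensional variety $\bP(f^*\cE)$. So $f^*\cE$ has degree $0$. It is nef by Proposition \ref{prop:volume}(1), applied to a fiber of $\bP(f^*\cE)\to C$. The converse is clear.
\end{proof}

\subsection{Cohomology of nef line bundles}

\begin{cor}\label{cor:sections}
Assume that $Y$ is the zero scheme of a section of an ample bundle $\cV$ of rank $c$. Let $L$ be a line bundle on $X$ such that $L_Y$ is nef and $\nu=\nu(L_Y)<\dim Y-c$. Then for all $m\in\mathbb Z$ the map
\[H^i(X,L^m)\to H^i(Y,L^m)\]
is bijective for $i<\dim Y-\nu$. In particular $L$ and $L_Y$ have the same section ring. Moreover $L$ is semiample if $L_Y$ is.
\end{cor}

\begin{proof}
By Theorem \ref{thm:B}, $L$ is nef and $\nu(L)=\nu$. We argue as in the proof of Le Potier's vanishing theorem \cite[Section 7.3]{Laz04}. Let $\pi:P=\bP(\cV)\to X$ and $1\le j\le c$. By Bott's formula, $R\pi_*\Omega_{P/X}^p(j)$ is $\bigwedge^j\cV$ for $p=j-1$ and is zero for $p\ge j$. Hence
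\[H^q\Bigl(X,\omega_X\otimes{\bigwedge}^j\cV\otimes L^{-m}\Bigr)\simeq H^q\bigl(P,\Omega_P^{n+j-1}(j)\otimes\pi^*L^{-m}\bigr).\]
By Theorem \ref{thm:C} for the nef class $\pi^*L$, this vanishes when $q>c-j+\nu$. Dually, $H^i(X,\bigwedge^j\cV^\vee\otimes L^m)=0$ for $i<\dim Y-\nu+j$. The Koszul resolution of the ideal of $Y$ now gives $H^i(X,\mathcal I_Y\otimes L^m)=0$ for $i\le\dim Y-\nu$. This proves the first assertion.

If $L_Y$ is semiample, then some power of it is generated by $\nu+1$ sections. Lift them to $X$. Their common zero locus is disjoint from $Y$, and each of its components has dimension at least $n-\nu-1\ge c$. By Section \ref{ss:ample} it is empty.
\end{proof}

\noindent When $L_Y$ comes from a morphism, this gives the extension that Sommese predicted. The rest of the corollary does not require $L_Y$ to be semiample.

\subsection{Sharpness}

The bundles in the next example are of the kind introduced by Gieseker \cite{Gie71}. See \cite{dFL,Ott15} for related examples of morphisms that do not extend.

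\begin{ex}\label{ex:sharp}
Fix $c\ge1$, $\nu\ge c-1$ and $a\ge\nu+c$. Let $V\subseteq H^0(\bP^c,\cO(a))^{\oplus\nu+1}$ be a general subspace of dimension $\nu+c+1$. It gives an exact sequence of vector bundles
\[0\to\cK\to V\otimes\cO_{\bP^c}\to\cO(a)^{\oplus\nu+1}\to0\]
with $\rk\cK=c$. Vanishing on a given subvariety of positive dimension imposes at least $a+1$ conditions on forms of degree $a$. So the tuples whose first $c$ entries have infinitely many common zeros form a closed cone of codimension at least $a+1\ge\dim V$. A general $V$ meets this cone only in $0$. Therefore $\bP(\cK^\vee)\to\bP(V^\vee)$ is finite, and $\cK^\vee$ is ample.

Put $X=\bP^c\times\bP(V)$, so that $n=\nu+2c$. The subvariety $Y=\bP(\cO(a)^{\oplus\nu+1})\simeq\bP^c\times\bP^\nu$ is the zero scheme of a section of the ample bundle $\cK^\vee\boxtimes\cO(1)$. The class $D=\cO_X(-a,1)$ restricts to $\cO(0,1)$ on $\bP^c\times\bP^\nu$. Thus $D_Y$ is nef with $\nu(D_Y)=n-2c$. However $D$ is not nef, and
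\[(-1)^cD^n=\binom nc a^c>0.\]
For $c=a=1$ and $\nu=0$ this is the example at the start of the introduction.\qed
\end{ex}

We end with two questions that our methods leave open.

\begin{ques}\leavevmode
\begin{enumerate}
\item Is there an algebraic proof of Theorem \ref{thm:C}? Does Theorem \ref{thm:B} hold in positive characteristic when $c\ge2$?
\item In Example \ref{ex:sharp} we have $\dim Y\le2\nu+1$. If $Y$ is ample of any codimension, $D_Y$ is nef, and $\dim Y\ge2\nu(D_Y)+2$, must $D$ be nef?
\end{enumerate}
\end{ques}

\begin{thebibliography}{ELMNP06}

\bibitem[Bog78]{Bog78}
F.~A. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978), 1227--1287.

\bibitem[Dem]{Dem}
J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[dFKL07]{dFKL07}
T.~de~Fernex, A.~K\"uronya, and R.~Lazarsfeld, \emph{Higher cohomology of divisors on a projective variety}, Math. Ann. \textbf{337} (2007), 443--455.

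\bibitem[dFL]{dFL}
T.~de~Fernex and C.~C. Lau, \emph{Extending rationally connected fibrations from ample subvarieties}, arXiv preprint, 2019.

\bibitem[DP21]{DP21}
V.~V. Datar and V.~P. Pingali, \emph{A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds}, Geom. Funct. Anal. \textbf{31} (2021), 767--814.

\bibitem[Dru18]{Dru18}
S.~Druel, \emph{A decomposition theorem for singular spaces with trivial canonical class of dimension at most five}, Invent. Math. \textbf{211} (2018), 245--296.

\bibitem[ELMNP06]{ELMNP06}
L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, M.~Nakamaye, and M.~Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem[FL22]{FL22}
M.~Fulger and A.~Langer, \emph{Positivity vs. slope semistability for bundles with vanishing discriminant}, J. Algebra \textbf{609} (2022), 657--687. Numbering follows the arXiv version of December 2021.

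\bibitem[Fuj83]{Fuj83}
T.~Fujita, \emph{Vanishing theorems for semipositive line bundles}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math., vol. 1016, Springer, 1983, pp.~519--528.

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[Gie71]{Gie71}
D.~Gieseker, \emph{$p$-ample bundles and their Chern classes}, Nagoya Math. J. \textbf{43} (1971), 91--116.

\bibitem[HLW02]{HLW02}
B.~Hassett, H.-W. Lin, and C.-L. Wang, \emph{The weak Lefschetz principle is false for ample cones}, Asian J. Math. \textbf{6} (2002), 95--99.

\bibitem[HP19]{HP19}
A.~H\"oring and T.~Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. \textbf{216} (2019), 395--419.

\bibitem[Hua26]{Hua26}
P.~Huang, \emph{A counterexample to the curve semistability conjecture for Higgs bundles}, arXiv:2608.22448.

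\bibitem[K\"ur13]{Kur13}
A.~K\"uronya, \emph{Positivity on subvarieties and vanishing of higher cohomology}, Ann. Inst. Fourier \textbf{63} (2013), 1717--1737.

\bibitem[Lan11]{Lan11}
A.~Langer, \emph{On the S-fundamental group scheme}, Ann. Inst. Fourier \textbf{61} (2011), 2077--2119.

\bibitem[Lan26]{Lan26}
A.~Langer, \emph{Stability of vector bundles and reduction mod $p$}, arXiv:2610.14276.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry. I, II}, Springer, 2004.

\bibitem[LM09]{LM09}
R.~Lazarsfeld and M.~Musta\c t\u a, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 783--835.

\bibitem[Miy87]{Miy87}
Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., vol.~10, North-Holland, 1987, pp.~449--476.

\bibitem[Mor12]{Mor12}
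A.~Moriwaki, \emph{Numerical characterization of nef arithmetic divisors on arithmetic surfaces}, arXiv:1201.6124.

\bibitem[Nak04]{Nak04}
N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs, vol.~14, Math. Soc. Japan, 2004.

\bibitem[Ott12]{Ott12}
J.~C. Ottem, \emph{Ample subvarieties and $q$-ample line bundles}, Adv. Math. \textbf{229} (2012), 2868--2887.

\bibitem[Ott15]{Ott15}
J.~C. Ottem, \emph{Birational geometry of hypersurfaces in products of projective spaces}, Math. Z. \textbf{280} (2015), 135--148.

\bibitem[Sim92]{Sim92}
C.~T. Simpson, \emph{Higgs bundles and local systems}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{75} (1992), 5--95.

\bibitem[Som76]{Som76}
A.~J. Sommese, \emph{On manifolds that cannot be ample divisors}, Math. Ann. \textbf{221} (1976), 55--72.

\bibitem[Tot13]{Tot13}
B.~Totaro, \emph{Line bundles with partially vanishing cohomology}, J. Eur. Math. Soc. \textbf{15} (2013), 731--754.

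\bibitem[Yau78]{Yau78}
S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation. I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
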